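\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{A Short Proof that Clique-Wheels Suppress Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Moran process on a network~\cite{LHN05}, the chance that a mutant of
fitness $r>1$ takes over the population depends on the underlying graph. On a
large complete graph it is close to $1-\frac1r$. Mertzios, Nikoletseas,
Raptopoulos, and Spirakis~\cite{MNRS13} proved that, for $1<r<\frac43$, the
undirected graphs called \emph{clique-wheels} reduce it to at most
$\frac12(1-\frac1r)+o(1)$. In this paper we give a short and self-contained
proof of their theorem. It uses one \emph{potential function} and one
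application of the optional stopping theorem, and it treats both starting
positions of the mutant together. The same argument bounds the error term by
$O(\frac{\log n}{n})$ and, with a larger error term, covers the endpoint
$r=\frac43$. Neither the constant $\frac12$ nor this range of $r$ can be
improved.
\end{abstract}

\section{Introduction}

The Moran process~\cite{Moran58} describes the competition between mutants and
residents in a population without spatial structure. Lieberman, Hauert, and
Nowak~\cite{LHN05} extended it to graphs, where an individual can replace only
its neighbors. The central quantity is the \emph{fixation probability} $f_G$,
i.e.~the probability that the descendants of one randomly placed mutant occupy
the whole graph $G$. If the mutant has fitness $r>1$, then on complete graphs
this probability tends to $1-\frac1r$. Graphs with a smaller fixation
probability than the complete graph are called \emph{suppressors} of selection.

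The first class of undirected suppressors is due to Mertzios, Nikoletseas,
Raptopoulos, and Spirakis~\cite{MNRS13}. Their \emph{clique-wheel} $G_n$ is
obtained by joining a clique and a cycle, each on $n$ vertices, by a perfect
matching. The result that they call their main theorem~\cite[Theorem~4]{MNRS13}
states that, for $1<r<\frac43$, a mutant placed on the cycle fixates with
probability at most $(1+o(1))(1-\frac1r)$, and that
$f_{G_n}\leq\frac12(1-\frac1r)+o(1)$. Their proof handles a start in the clique
by a recurrence. For a start on the cycle it passes to a dominating Markov
chain, bounds the number of changes on the cycle and the number of mutants sent
into the clique, and then follows the descendants of each such mutant
separately. We are not aware of another proof. Choi and Yu~\cite{CY17} studied
clique-wheels by simulation, and observed both the limit $\frac12(1-\frac1r)$ and
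a change of behavior at $r=\frac43$. Much stronger suppressors, on different
graphs, were constructed by Giakkoupis~\cite{Gia16} and by Goldberg, Lapinskas,
and Richerby~\cite{GLR18}.

Potential functions are an established tool for this process. D\'iaz et
al.~\cite{DGMRSS14} used an additive potential to bound the absorption time, and
an exponential version of it gives a general lower bound on the probability of
fixation~\cite{Gia16,GLR18}. The suppressors of~\cite{GLR18} are analyzed by a
potential function and optional stopping. Closest to our approach,
Houchmandzadeh and Vallade~\cite{HV12} and Monk, Green, and Paulin~\cite{MGP14}
obtained exact formulas for certain bipartite graphs from a product with one
factor per mutant, whose expectation is conserved by the process.

\vspace{0.2cm}\noindent\textbf{Our contribution.}
We prove the theorem of~\cite{MNRS13} using a product of this form, with one
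weight for the clique and another for the cycle. Its expectation is not
conserved. However, we show that the weights can be chosen so that it does not
decrease as long as the cycle contains few mutants. The reason is that all the
losses can be charged to the mutants on the cycle, at a small cost for each, and
a single edge of the cycle pays for all of them. We keep from~\cite{MNRS13} the
idea of stopping when the cycle holds logarithmically many mutants. Apart from
that, we work directly with the original chain, and we need no coupling, time
estimate, or record of ancestry. The argument also applies at $r=\frac43$, a
value not covered in~\cite{MNRS13}.

\vspace{0.2cm}\noindent\textbf{Notation.}
Graphs are finite, connected, and undirected. We write $N(u)$ for the
neighborhood of a vertex $u$ and $\deg u$ for its degree. As in~\cite{MNRS13},
mutants are \emph{black} and residents are \emph{white}. The fitness $r$ is
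fixed, asymptotic notation refers to $n\to\infty$, and implied constants may
depend on $r$.

\vspace{0.2cm}\noindent\textbf{Organization of the paper.}
Section~\ref{model-sec} defines the process and the graphs. The whole proof of
the main theorem is in Sections~\ref{potential-subsec}
and~\ref{bound-subsec}, and Section~\ref{tight-subsec} shows that the theorem is
tight. The paper~\cite{MNRS13} also introduces a second, deterministic model;
Section~\ref{aggregation-sec} derives its convergence theorem by a standard
averaging argument. Section~\ref{conclusions} closes with some open questions.

\section{The all-or-nothing model on clique-wheels\label{model-sec}}

Let $G=(V,E)$ be a graph, and let $S_t\subseteq V$ be the set of black vertices
at time $t$. Black vertices have fitness $r>1$ and white vertices have fitness
$1$. In one step, a vertex is selected with probability proportional to its
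fitness, and it copies its color to a uniformly random neighbor.

A \emph{boundary edge} of a state $S$ is a pair $(u,v)$ with $uv\in E$,
$u\in S$, and $v\notin S$. Writing $W(S)=r|S|+|V\setminus S|$, each boundary
edge $(u,v)$ gives rise to the two moves
\begin{equation}
S\to S\cup\{v\}\ \text{ with probability }\frac{r}{W(S)\deg u},
\qquad
S\to S\setminus\{u\}\ \text{ with probability }\frac{1}{W(S)\deg v},
\label{moves}
\end{equation}
and no other move changes the state. Since $G$ is finite and connected, the
chain almost surely ends at $\emptyset$ or at $V$. We denote by $h_S$ the
probability that it ends at $V$ when $S_0=S$. Thus $f_G$ is the average of
$h_{\{v\}}$ over all $v\in V$.

For $n\geq3$, the clique-wheel $G_n$ has $n$ \emph{clique vertices}, which are
pairwise adjacent, and $n$ \emph{ring vertices}, which induce a cycle. The only
other edges form a perfect matching between these two sets; we call them
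\emph{spokes}. So clique vertices have degree $n$ and ring vertices have degree
$3$. Let $h_{clique}$ (resp.~$h_{ring}$) be the value of $h_{\{v\}}$ for a
clique (resp.~ring) vertex $v$. Then $f_{G_n}=\frac12(h_{clique}+h_{ring})$.

\section{Analysis of the all-or-nothing model}

\subsection{A potential function\label{potential-subsec}}

Let $x,y\in(0,1)$. Give weight $z_v=x$ to each clique vertex and weight $z_v=y$
to each ring vertex, and define
\[
Z(S)=\prod_{v\in S}z_v .
\]
By~(\ref{moves}),
\begin{equation}
\mathbb{E}\,[Z(S_{t+1})-Z(S_t)\mid S_t=S]=\frac{Z(S)}{W(S)}\sum_{(u,v)}c(u,v),
\qquad
c(u,v)=\frac{1-z_u}{z_u\deg v}-\frac{r(1-z_v)}{\deg u},
\label{drift}
\end{equation}
where the sum is over the boundary edges of $S$. The next lemma gives conditions
under which this sum is non-negative. We will apply it with $x$ just below $1$
and $y$ just below $\frac1r$.

\begin{lemma}\label{drift-lem}
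Let $1<r\leq\frac43$, let $1\leq m\leq n$, and let $x=1-\eta\geq\frac1r$.
Suppose that
\begin{equation}
\text{\rm(a)}\quad \eta\Big(\frac{4}{3x}-r\Big)\geq\frac rn,
\qquad\qquad
\text{\rm(b)}\quad \frac{1-y}{3}\Big(\frac1y-r\Big)\geq\eta m .
\label{conditions}
\end{equation}
Then the expected change~(\ref{drift}) is non-negative at every state $S$ with
fewer than $m$ black ring vertices.
\end{lemma}

\begin{proof}
The four kinds of boundary edges contribute as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{ll|ll}
\text{black end }u & \text{white end }v & c(u,v) & \\ \hline
\text{ring} & \text{ring} & \frac{1-y}{3}\big(\frac1y-r\big) & \geq\eta m\\
\text{ring} & \text{clique} & \frac{1-y}{yn}-\frac{r\eta}{3} & \geq-\eta\\
\text{clique} & \text{ring} & \frac{\eta}{3x}-\frac{r(1-y)}{n}
   & \geq\frac{\eta}{3x}-\frac rn\\
\text{clique} & \text{clique} & -\frac{\eta}{n}\big(r-\frac1x\big) &
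\end{array}
\]
Since $0\leq r-\frac1x\leq1$, the boundary edges inside the clique at any one
black vertex contribute at least $-\eta(r-\frac1x)\geq-\eta$ in total.

Assign each boundary edge outside the ring to the spoke that contains its black
end. A spoke with two white ends receives nothing, and for the other spokes
there are three cases.
\begin{itemize}
\item If only the clique end is black, then by~(a) the total is at least
$-\eta(r-\frac1x)+\frac{\eta}{3x}-\frac rn=\eta(\frac4{3x}-r)-\frac rn\geq0$.
\item If only the ring end is black, then the spoke receives only itself, and
the total is at least $-\eta$.
\item If both ends are black, then the spoke receives only edges inside the
clique, and the total is at least $-\eta$.
\end{itemize}
Hence, if $S$ has $j$ black ring vertices, the boundary edges outside the ring
contribute at least $-\eta j$. This settles the case $j=0$. If $0<j<m$, then the
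ring contains both colors, so it has a boundary edge. Every such edge
contributes at least $\eta m>\eta j$, and the lemma follows.
\end{proof}

\subsection{The bound on the fixation probability\label{bound-subsec}}

We now choose the weights and prove the main theorem.

\begin{theorem}\label{main-thm}
Let $1<r\leq\frac43$. Put $\eta=\frac{r}{(4/3-r)n}$ if $r<\frac43$, and
$\eta=\frac1{\sqrt n}$ if $r=\frac43$. Then, for all sufficiently large $n$,
\[
h_{clique}\leq\frac{n}{n-1}\,\eta
\qquad\text{and}\qquad
h_{ring}\leq1-\frac1r+O(\eta\log n).
\]
In particular, $h_{ring}\leq(1+o(1))(1-\frac1r)$ and
\[
f_{G_n}\leq\frac12\Big(1-\frac1r\Big)+O(\eta\log n)
=\frac12\Big(1-\frac1r\Big)+o(1).
\]
\end{theorem}

\begin{proof}
Set
\[
x=1-\eta,\qquad m=\lceil\log_r n\rceil,\qquad
\varepsilon=\frac{3r\eta m}{r-1},\qquad y=\frac1{r+\varepsilon}.
\]
For large $n$ we have $x\geq\frac1r$ and $m\leq n$. The left side of~(a) is at
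least $\eta(\frac43-r)=\frac rn$ if $r<\frac43$, and it equals
$\frac{r\eta^2}{x}\geq\frac rn$ if $r=\frac43$. The left side of~(b) is at least
$\frac13(1-\frac1r)\varepsilon=\eta m$. So Lemma~\ref{drift-lem} applies.

Start with one black vertex $v$, and stop at the first time $\tau$ at which
either $S_\tau=\emptyset$ or $S_\tau$ has at least $m$ black ring vertices. This
time is almost surely finite. Let $p$ be the probability of the second outcome.
Fixation requires this outcome, so $h_{\{v\}}\leq p$. The potential equals $1$
in the first outcome, and it is at most $y^m\leq\frac1n$ in the second. By
Lemma~\ref{drift-lem}, $Z(S_{\min\{t,\tau\}})$ is a bounded submartingale, and
optional stopping gives
\[
z_v\leq\mathbb{E}\,[Z(S_\tau)]\leq(1-p)+\frac pn,
\qquad\text{and thus}\qquad
h_{\{v\}}\leq\frac{n}{n-1}\,(1-z_v).
\]
For a clique vertex, $1-z_v=\eta$. For a ring vertex,
$1-z_v\leq1-\frac1r+\varepsilon$, where $\varepsilon=O(\eta\log n)$. Averaging
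the two bounds completes the proof.
\end{proof}

For $r<\frac43$, Theorem~\ref{main-thm} contains Theorem~4 of~\cite{MNRS13}. It
also contains their Lemma~1, namely
$h_{clique}\leq\frac76\eta+o(\frac1n)$, with $1$ in place of $\frac76$.

\subsection{Tightness of the bound\label{tight-subsec}}

Only in this subsection do we use an earlier result on the process.
Giakkoupis~\cite[Lemma~6]{Gia16} (see also~\cite{GLR18}) proved that, for every
graph with minimum degree $\delta\geq1$, every $r>1$, and every $S\subseteq V$,
\begin{equation}
h_S\geq1-r^{-\delta\sum_{v\in S}1/\deg v}.
\label{lower}
\end{equation}
Together with Theorem~\ref{main-thm}, this confirms the limit and the threshold
observed in~\cite{CY17}.

\begin{proposition}
If $1<r\leq\frac43$, then $f_{G_n}\to\frac12(1-\frac1r)$. If $r>\frac43$, then
$\liminf f_{G_n}>\frac12(1-\frac1r)$.
\end{proposition}

\begin{proof}
In $G_n$ we have $\delta=3$, so~(\ref{lower}) gives $h_{ring}\geq1-\frac1r$ for
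every $r>1$. The first statement now follows from Theorem~\ref{main-thm}.

Let $r>\frac43$, and fix $\gamma\in(0,1)$ so small that
$b=\frac{r(1-\gamma)}{4/3-\gamma}>1$. By~(\ref{moves}), the number $k$ of black
clique vertices increases with probability at least
$\frac{rk}{W(S)}(1-\frac kn)$, and decreases with probability at most
$\frac{k}{W(S)}(\frac43-\frac kn)$. The ratio of these is at least $b$ when
$0<k<\gamma n$, so $b^{-k}$ is a supermartingale until $k$ leaves this range. By
optional stopping, from $k=1$ we reach $k\geq\gamma n$ with probability at least
$1-\frac1b$. Applying~(\ref{lower}) at that moment gives
$h_{clique}\geq(1-\frac1b)(1-r^{-3\gamma})$, which is a positive constant.
\end{proof}

\section{Analysis of the aggregation model\label{aggregation-sec}}

In the second model of~\cite{MNRS13}, every vertex $u$ of a graph with $n\geq2$
vertices has a positive fitness $r_u(t)$. All fitnesses are updated
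simultaneously by $r_u(t+1)=\sum_vP_{uv}(t)\,r_v(t)$, where
\[
P_{uv}(t)=\frac{r_v(t)}{\deg v\cdot\sum_wr_w(t)}\quad\text{for }v\in N(u),
\qquad
P_{uu}(t)=1-\sum_{v\in N(u)}P_{uv}(t),
\]
and all other entries are zero. The next statement is Theorem~5
of~\cite{MNRS13}, where it is proved with a potential function. It is also an
instance of the usual convergence argument for repeated averaging (see
e.g.~\cite{Lorenz05}), which we include without any claim of novelty.

\begin{theorem}
All fitnesses converge to a common limit, which lies between the least initial
fitness $r_{\min}$ and the greatest initial fitness $r_{\max}$.
\end{theorem}

\begin{proof}
Since $P_{uu}(t)\geq r_u(t)/\sum_wr_w(t)$, each update is a convex combination.
So the least fitness $a(t)$ never decreases and the greatest fitness $A(t)$
never increases. Hence $P_{uv}(t)\geq\kappa=r_{\min}/(n^2r_{\max})$ for all $t$
and all $v\in N(u)\cup\{u\}$. As the graph is connected, every entry of a
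product of $n$ consecutive matrices $P(t)$ is at least $\kappa^n$. The rows of
such a product sum to $1$, and therefore
$a(t+n)-a(t)\geq\kappa^n(A(t)-a(t))$. The left side tends to zero because $a(t)$
converges, so $A(t)$ has the same limit as $a(t)$.
\end{proof}

\section{Concluding remarks\label{conclusions}}

In this paper we derived the suppressor theorem for clique-wheels from one
inequality for the expected change of a product of vertex weights. The threshold
$\frac43$ appears in condition~(a) as $1+\frac13$: a lone clique mutant
reproduces at rate $r$, while it is replaced at rate about $1$ from the clique
and at rate $\frac13$ along its spoke. Two questions are not answered by our
argument. Can the factor $\log n$ be removed from the error term of
Theorem~\ref{main-thm}? And can the limit of $f_{G_n}$ for $r>\frac43$, which
was estimated numerically in~\cite{CY17}, be determined by a similar potential?

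\begin{thebibliography}{10}

\bibitem{CY17}
J.-O. Choi and U.~Yu.
\newblock Fixation probability on clique-based graphs.
\newblock arXiv:1711.04393, 2017.

\bibitem{DGMRSS14}
J.~D\'iaz, L.~A. Goldberg, G.~B. Mertzios, D.~Richerby, M.~Serna, and P.~G.
Spirakis.
\newblock Approximating fixation probabilities in the generalized Moran process.
\newblock {\em Algorithmica}, 69:78--91, 2014.

\bibitem{Gia16}
G.~Giakkoupis.
\newblock Amplifiers and suppressors of selection for the Moran process on
undirected graphs.
\newblock arXiv:1611.01585, 2016.

\bibitem{GLR18}
L.~A. Goldberg, J.~Lapinskas, and D.~Richerby.
\newblock Phase transitions of the Moran process and algorithmic consequences.
\newblock arXiv:1804.02293, 2018.

\bibitem{HV12}
B.~Houchmandzadeh and M.~Vallade.
\newblock Exact results for fixation probability of bithermal evolutionary
graphs.
\newblock arXiv:1211.2782, 2012.

\bibitem{LHN05}
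E.~Lieberman, C.~Hauert, and M.~A. Nowak.
\newblock Evolutionary dynamics on graphs.
\newblock {\em Nature}, 433:312--316, 2005.

\bibitem{Lorenz05}
J.~Lorenz.
\newblock A stabilization theorem for dynamics of continuous opinions.
\newblock {\em Physica A}, 355(1):217--223, 2005.

\bibitem{MNRS13}
G.~B. Mertzios, S.~Nikoletseas, C.~Raptopoulos, and P.~G. Spirakis.
\newblock Natural models for evolution on networks.
\newblock {\em Theoretical Computer Science}, 477:76--95, 2013.
\newblock Statement numbers refer to arXiv:1102.3426.

\bibitem{MGP14}
T.~Monk, P.~Green, and M.~Paulin.
\newblock Martingales and fixation probabilities of evolutionary graphs.
\newblock {\em Proceedings of the Royal Society A}, 470:20130730, 2014.

\bibitem{Moran58}
P.~A.~P. Moran.
\newblock Random processes in genetics.
\newblock {\em Proceedings of the Cambridge Philosophical Society}, 54:60--71,
1958.

\end{thebibliography}
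\end{document}
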